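\documentclass[11pt]{amsart}
\usepackage{a4wide,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\AR}{\mathrm{AR}}

\title[Optimal balance constants of Arnoux--Rauzy words]{The optimal balance constants of Arnoux--Rauzy words with bounded partial quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, for all $d$ and $h$, the largest imbalance of an Arnoux--Rauzy word on $d$ letters whose weak partial quotients are at most $h$. It is $\lceil h/2\rceil+3$ for $d=3$, $h\ge2$, and $\lceil (d-2)(h+4)/2\rceil$ for $d\ge4$. The best previous bounds were $\min(2h+1,h+8)$ for $d=3$, and of order $(h+3)^{d-2}/d$ in general. We also determine the optimal constant when occurrences of arbitrary factors are counted. On three letters it is $h+4$.
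\end{abstract}

\maketitle

\section{Introduction}

Let $d\ge2$ and $\A=\{1,\dots,d\}$. For $i\in\A$, let $\sigma_i$ be the substitution $i\mapsto i$, $j\mapsto ji$ for $j\neq i$. A \emph{directive sequence} is a sequence $(i_n)_{n\ge0}$ over $\A$ in which every letter occurs infinitely often. It defines the infinite words
\[
\omega^{(n)}=\lim_{N\to\infty}\sigma_{i_n}\cdots\sigma_{i_N}(1),
\qquad\text{which satisfy}\quad \omega^{(n)}=\sigma_{i_n}(\omega^{(n+1)}).
\]
An \emph{Arnoux--Rauzy word} is a word with the same factors as some $\omega^{(0)}$; see \cite{AR}. Such words are uniformly recurrent and contain every letter. Our questions depend only on the set of factors, so we always take $\omega=\omega^{(0)}$.

The \emph{weak partial quotients} of $\omega$ are the lengths of the maximal runs of equal letters in $(i_n)$. For $h\ge1$, let $\AR(d,h)$ be the set of Arnoux--Rauzy words on $d$ letters whose weak partial quotients are all at most $h$.

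Write $|u|_f$ for the number of occurrences of a nonempty word $f$ in $u$. The \emph{balance} and the \emph{uniform factor balance} of $\omega$ are
\[
B(\omega)=\sup_{u,v}\ \max_{j\in\A}\ \bigl(|u|_j-|v|_j\bigr),\qquad
U(\omega)=\sup_{u,v}\ \sup_{f\in\A^+}\ \bigl(|u|_f-|v|_f\bigr),
\]
where $u,v$ range over the pairs of factors of $\omega$ of equal length. Thus $\omega$ is $C$-balanced if and only if $B(\omega)\le C$. Let $B(d,h)$ and $U(d,h)$ be the suprema of $B(\omega)$ and $U(\omega)$ over $\AR(d,h)$.

\subsection*{Previous results}
For $d=2$ the words are Sturmian and $B(\omega)=1$. Cassaigne, Ferenczi and Zamboni \cite{CFZ} constructed ternary Arnoux--Rauzy words with $B(\omega)=\infty$. Berth\'e, Cassaigne and Steiner \cite{BCS} proved
\[
B(3,h)\le 2h+1,\qquad B(3,1)=3 .
\]
For arbitrary $d$, Delecroix, Hejda and Steiner \cite{DHS} proved $B(\omega)<\infty$ under the stronger hypothesis that every letter occurs in $(i_n)$ with bounded gaps. Recently Bowley \cite[Theorem~2]{Bow} proved that $B(d,h)$ is always finite, with the bound
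\[
B(d,h)\le\Bigl\lceil\frac{R_d+2}{d-1}\Bigr\rceil,\qquad
R_d=\frac{2h+13}{h+2}\bigl((h+3)^{d-2}-1\bigr).
\]
For $d=3$ this bound is $h+8$.

Balance on factors was studied for Sturmian words by Fagnot and Vuillon \cite{FV}. Espinoza, Popoli and Stipulanti \cite{EPS} proved for $d\le3$ that $U(\omega)<\infty$ if and only if the weak partial quotients are bounded. Bowley \cite[Theorem~1]{Bow} extended this to all $d$.

\subsection*{New results}
We compute both constants exactly. Throughout the paper,
\[
W=\Bigl\lceil\frac{(d-2)(h+4)}2\Bigr\rceil .
\]

\begin{theorem}\label{t:B}
For all $d\ge2$ and $h\ge1$,
\[
B(d,h)=\begin{cases}W+1&\text{if $d=2$, or if $d=3$ and $h\ge2$,}\\ W&\text{otherwise.}\end{cases}
\]
In particular, $B(3,h)=\lceil h/2\rceil+3$ for $h\ge2$, and $B(4,h)=h+4$ for $h\ge 1$.
\end{theorem}

So the bound $2h+1$ is optimal only for $h=1$, and the true dependence on the size of the alphabet is linear. Here are some values.
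\[
\begin{array}{l|cccccc}
(d,h)&(3,1)&(3,2)&(3,10)&(4,1)&(4,10)&(10,1)\\\hline
\text{best previous upper bound}&3&5&18&26&155&36409\\
B(d,h)&3&4&8&5&14&20
\end{array}
\]

\begin{theorem}\label{t:U}
For all $d\ge2$ and $h\ge1$,
\[
U(d,h)=W+\lfloor h/2\rfloor+2 .
\]
In particular, $U(2,h)=\lfloor h/2\rfloor+2$ and $U(3,h)=h+4$. Moreover, there is a finite word $\Delta$, with runs of length at most $h$, such that $U(\omega)=U(d,h)$ for every $\omega\in\AR(d,h)$ whose directive sequence contains $\Delta$ as a factor.
\end{theorem}

Theorem~\ref{t:B} follows from a sharp statement about all letters at once. For $1\le k\le d-1$, let $w_k$ be the number $(d-2k)(h+4)/2$, rounded away from zero if it is not an integer. We call $w_1>\dots>w_{d-1}$ the \emph{posts}. They satisfy
\begin{equation}\label{e:posts}
w_1=W,\qquad w_{d-k}=-w_k,\qquad w_k-w_{k+1}\ge h+4 .
\end{equation}
The least nonnegative post is $w_c$, where $c=\lfloor d/2\rfloor$. It equals $0$ for even $d$ and $\lceil h/2\rceil+2$ for odd $d$. Hence $w_c\le h+1$ except when $d$ is odd and $h=1$. Define a decreasing vector $\xi\in\Z^d$ with sum zero by
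\[
\xi=\begin{cases}
(w_1,\dots,w_{c-1},\,w_c+1,\,-1,\,w_{c+1},\dots,w_{d-1})&\text{if }w_c\le h+1,\\
(w_1,\dots,w_{c-1},\,w_c,\,0,\,w_{c+1},\dots,w_{d-1})&\text{otherwise.}
\end{cases}
\]
A vector $x\in\Z^d$ with sum zero is \emph{majorized} by $\xi$ if, for every $k$, the sum of any $k$ coordinates of $x$ is at most $\xi_1+\dots+\xi_k$. Let $\ell(u)=(|u|_1,\dots,|u|_d)$.

\begin{theorem}\label{t:M}
Let $u,v$ be factors of equal length of a word in $\AR(d,h)$. Then $\ell(u)-\ell(v)$ or $\ell(v)-\ell(u)$ is majorized by $\xi$. Conversely, some word in $\AR(d,h)$ has factors $u,v$ with $\ell(u)-\ell(v)=\xi$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{t:B} from Theorem~\ref{t:M}]
A vector majorized by $\xi$ has all its coordinates in $[\xi_d,\xi_1]\subseteq[-\xi_1,\xi_1]$. Hence $B(d,h)=\xi_1$. We have $\xi_1=W+1$ if $c=1$ and $w_c\le h+1$, and $\xi_1=W$ otherwise.
\end{proof}

\subsection*{Method}
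As in \cite{CFZ,BCS}, we follow the vector $\ell(u)-\ell(v)$ through the substitutions; see also the automaton of imbalances in \cite{And}. This gives a one-player game on $\Z^d$ (Section~\ref{s:game}). The new ingredient is a function $F_x\colon\Z\to\Z$ attached to each state $x$ of the game. It is a signed variant of the function in the classical Hardy--Littlewood--P\'olya test for majorization \cite{MOA}. Only one kind of move can increase $F_x$, and then only at one point and by one unit. This gives an inductive invariant (Section~\ref{s:inv}), which a construction shows to be sharp (Section~\ref{s:low}). Section~\ref{s:fac} treats arbitrary factors.

\section{The game}\label{s:game}

A \emph{state} is a vector $x\in\Z^d$, and its \emph{sum} is $s(x)=x_1+\dots+x_d$. A \emph{move with label} $i\in\A$ is a transition
\[
x\longrightarrow y=x+me_i,\qquad\text{where } m\in\Z,\quad |m-a|\le2,\quad a=s(x)-x_i .
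\]
Here $e_i$ is the $i$th unit vector. The move translates both $x_i$ and $s(x)$ by $m$, so it preserves their difference $a$. The move is \emph{exact} if $m=a$. In that case $y=M_ix$, where $M_i$ is the matrix defined by $\ell(\sigma_i(u))=M_i\ell(u)$.

A finite sequence of moves is \emph{admissible} if no $h+1$ consecutive moves have the same label. A state is \emph{reachable} if an admissible sequence leads to it from $0$. The rules are invariant under $x\mapsto-x$ and under permutations of the letters.

Given a directive sequence, let $D_n$ be the set of all vectors $\ell(u)-\ell(v)$, where $u,v$ are factors of $\omega^{(n)}$, possibly empty and possibly of different lengths. The next lemma is essentially contained in \cite[Section~4]{BCS}.

\begin{lemma}\label{l:game}
We have $x\in D_n$ if and only if, for some $N\ge n$, the state $x$ is obtained from $0$ by moves with labels $i_{N-1},i_{N-2},\dots,i_n$, in this order.
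\end{lemma}

\begin{proof}
Let $x=\ell(u)-\ell(v)\in D_n$. By recurrence, we can fix occurrences of $u$ and $v$ that avoid the first letter of $\omega^{(n)}$. For $N\ge n$, let $u_N$ be the factor of $\omega^{(N)}$ formed by the letters whose images under $\sigma_{i_n}\cdots\sigma_{i_{N-1}}$ begin inside the occurrence of $u$. Define $v_N$ likewise. Then $u_n=u$ and $v_n=v$. For large $N$, the image of the first letter of $\omega^{(N)}$ covers both occurrences, so $u_N$ and $v_N$ are empty.

Put $i=i_N$. The word $u_{N+1}$ consists of the letters whose $\sigma_i$-images begin inside $u_N$. Hence $i^\alpha\sigma_i(u_{N+1})=u_Ni^\beta$ for some $\alpha,\beta\in\{0,1\}$, and
\[
\ell(u_N)=M_i\ell(u_{N+1})+(\alpha-\beta)e_i .
\]
A relation of the same form holds for $v_N$. So $\ell(u_{N+1})-\ell(v_{N+1})\to\ell(u_N)-\ell(v_N)$ is a move with label~$i_N$.

For the converse, note that $0\in D_N$. It therefore suffices to show that a move with label $i=i_n$ takes $D_{n+1}$ into $D_n$. Let $x=\ell(u)-\ell(v)\in D_{n+1}$. We may assume that $u$ and $v$ are nonempty: if, say, $v$ is empty, replace $(u,v)$ by $(uj,j)$, where $uj$ is a factor. The word $i\sigma_i(u)$ is a factor of $\omega^{(n)}$, and $\sigma_i(u)$ ends with $i$. So $\omega^{(n)}$ has factors with vectors $M_i\ell(u)+\delta e_i$ for each $\delta\in\{-1,0,1\}$. The same holds for $v$. Hence $M_ix+\delta e_i\in D_n$ for all integers $\delta$ with $|\delta|\le2$.
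\end{proof}

Every finite word with runs of length at most $h$ extends to a directive sequence with the same property. Thus Theorem~\ref{t:M} is a statement about the reachable states of sum zero.

\section{The invariant}\label{s:inv}

Write $r^+=\max(r,0)$, and let $[P]$ be $1$ if the statement $P$ holds and $0$ otherwise. All intervals are intervals of integers. For a state $x$ and $t\in\Z$, put
\[
F_x(t)=\sum_{j=1}^d(x_j-t)^+-(s(x)-t)^+-\sum_{k=1}^{d-1}(w_k-t)^+ .
\]
We record three properties.

First, $F_0\le0$, by convexity of $r\mapsto (r-t)^+$ and because $\sum w_k=0$.

Second, if we substitute $r^+=(|r|+r)/2$, the linear terms cancel. Since the set of posts is symmetric, this gives
\begin{equation}\label{e:sym}
F_{-x}(-t)=F_x(t).
\end{equation}

Third, if $N_x(t)$ denotes the number of indices $j$ with $x_j=t$, then
\begin{equation}\label{e:lap}
F_x(t-1)-2F_x(t)+F_x(t+1)=N_x(t)-[t=s(x)]-[t\text{ is a post}].
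\end{equation}

\begin{lemma}\label{l:move}
Let $x\to y=x+me_i$ be a move, and let $a=s(x)-x_i$.
\begin{enumerate}
\item[(a)] If $am=0$, then $F_y=F_x$.
\item[(b)] If $am>0$, then $F_y(t)\le F_x(t)-1$ for $t$ strictly between $x_i$ and $s(y)$, and $F_y(t)=F_x(t)$ for all other $t$.
\item[(c)] If $am<0$, then $m=-a=\pm1$, $s(y)=x_i$, and $F_y(t)=F_x(t)+[t=x_i]$.
\end{enumerate}
\end{lemma}

We call these moves \emph{neutral}, \emph{lowering} and \emph{raising}, respectively.

\begin{proof}
With $\varphi(r)=(r-t)^+$ we have
\[
F_x(t)-F_y(t)=\varphi(x_i+a+m)-\varphi(x_i+a)-\varphi(x_i+m)+\varphi(x_i).
\]
This gives (a). Note that $\varphi(r-1)-2\varphi(r)+\varphi(r+1)=[t=r]$. If $a,m>0$, telescoping therefore gives
\[
F_x(t)-F_y(t)=\sum_{p=0}^{a-1}\sum_{q=0}^{m-1}[t=x_i+1+p+q].
\]
Since $s(y)=x_i+a+m$, this proves (b) in this case. The case $a,m<0$ follows by \eqref{e:sym}. Finally, if $am<0$, then $|a|+|m|=|m-a|\le2$. So $m=-a=\pm1$, and the first display gives (c).
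\end{proof}

We say that $x$ has a \emph{plateau} $J$ at the post $w$, of \emph{width} $\rho=|s(x)-w|$, if $J$ is the closed interval with endpoints $w$ and $s(x)$, and
\[
\rho\le h+1,\qquad F_x=1\text{ on }J,\qquad F_x\le0\text{ outside }J .
\]

\begin{lemma}\label{l:plateau}
Suppose that $x$ has a plateau $J=[w,s]$, where $s=s(x)\ge w$.
\begin{enumerate}
\item[(a)] No coordinate of $x$ lies in $J$, and $F_x(w-1)=F_x(s+1)=0$.
\item[(b)] If $x_j=s+1$, then $x_l\notin\{s+1,s+2\}$ for all $l\ne j$.
\end{enumerate}
The mirror statements hold when $s\le w$.
\end{lemma}

\begin{proof}
Since $s+2\le w+h+3$, the only post in $[w,s+2]$ is $w$. Summing \eqref{e:lap} over $J$ gives
\[
F_x(w-1)+F_x(s+1)-2=\sum_{t\in J}N_x(t)-2 .
\]
The two values of $F_x$ on the left are at most $0$, and $N_x\ge 0$. This proves (a).

Suppose that $N_x(s+1)\ge1$. Equation \eqref{e:lap} at $s+1$ gives $F_x(s+2)=N_x(s+1)-1$. As $F_x(s+2)\le0$, we get $N_x(s+1)=1$ and $F_x(s+2)=0$. Equation \eqref{e:lap} at $s+2$ now gives $N_x(s+2)=F_x(s+3)\le0$. This proves (b). The mirror statements follow from \eqref{e:sym}.
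\end{proof}

\begin{proposition}\label{p:inv}
Let an admissible sequence of moves lead from $0$ to $x$. Then either $F_x\le0$, or $x$ has a plateau whose width $\rho$ satisfies the following condition:
\begin{itemize}
\item[$(*)$] if $\rho\ge2$ and $|x_j-s(x)|=1$, then the sequence ends with $\rho-1$ moves labelled $j$.
\end{itemize}
\end{proposition}

\begin{proof}
We use induction on the number of moves, starting from $F_0\le0$. Suppose that the statement holds for a sequence ending at $x$. Extend the sequence admissibly by a move $x\to y=x+me_i$, and put $s=s(x)$, $s'=s(y)$ and $a=s-x_i$.

\smallskip\noindent
\emph{Case 1: $F_x\le0$.} By Lemma~\ref{l:move}, $F_y\le0$ unless the move is raising and $F_x(x_i)=0$. In that event the left side of \eqref{e:lap} at $t=x_i$ is at most $0$. Since $N_x(x_i)\ge1$ and $x_i\ne s$, the point $x_i$ must be a post. As $s'=x_i$, the state $y$ has a plateau of width $0$, and $(*)$ is vacuous.

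\smallskip
In the remaining cases $x$ has a plateau $J$ of width $\rho$ satisfying $(*)$. Negating all states if necessary, we assume $J=[w,s]$. By Lemma~\ref{l:plateau}(a), no coordinate of $x$ lies in $J$. In particular $a\neq0$.

\smallskip\noindent
\emph{Case 2: the move is neutral.} Then $m=0$, $y=x$ and $|a|\le2$. Only $(*)$ needs checking. Suppose that $\rho\ge2$ and $|x_j-s|=1$. Then $[s-2,s]\subseteq J$, so $x_j=s+1$. By Lemma~\ref{l:plateau}, $j$ is the only index with $|x_j-s|\le2$. Hence $i=j$, and $(*)$ persists.

\smallskip\noindent
\emph{Case 3: the move is lowering.} If $x_i<w$, then $s'>s$. So all of $J$ lies strictly between $x_i$ and $s'$, and $F_y\le0$. The same holds if $x_i>s$ and $s'<w$.

There remains the case $w\le s'<s<x_i$. By Lemma~\ref{l:move}(b), $y$ has the plateau $[w,s']$, of width $\rho'<\rho$. Suppose that $\rho'\ge2$ and $|y_j-s'|=1$. Then $y_j\in J$, which forces $j=i$. Hence $|x_i-s|=|y_i-s'|=1$. By $(*)$ for $x$, the $\rho-1$ moves before the present one are labelled $i$. So $(*)$ holds for $y$.

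\smallskip\noindent
\emph{Case 4: the move is raising.} Then $x_i=s\pm1$. The value $x_i=s-1$ is possible only if $\rho=0$, and in that case we may negate all states once more. So assume $x_i=s+1$. Then $s'=s+1$ and $y_i=s'+1$. Since $F_x(s+1)=0$, we have $F_y=1$ on $[w,s']$ and $F_y\le0$ elsewhere.

The extended sequence ends with $\rho$ moves labelled $i$. This is trivial for $\rho\le1$, and follows from $(*)$ for $\rho\ge2$. By admissibility, $\rho\le h$. Thus $[w,s']$ is a plateau of $y$, of width $\rho+1\le h+1$. By Lemma~\ref{l:plateau} applied to $y$, the only index $j$ with $|y_j-s'|=1$ is $i$. So $(*)$ holds for $y$.
\end{proof}

\begin{proof}[Proof of the first assertion of Theorem~\ref{t:M}]
The state $x=\ell(u)-\ell(v)$ has sum $0$, and it is reachable by Lemma~\ref{l:game}. If $w_c>h+1$, then $x$ cannot have a plateau, so $F_x\le0=F_\xi$. If $w_c\le h+1$, then
\[
F_\xi(t)=(w_c+1-t)^++(-1-t)^+-(-t)^+-(w_c-t)^+=[0\le t\le w_c].
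\]
By \eqref{e:posts}, the only posts within distance $h+1$ of $0$ are $\pm w_c$. Proposition~\ref{p:inv} therefore gives $F_x\le F_\xi$, after replacing $x$ by $-x$ if necessary.

As $s(x)=s(\xi)$, in both cases we obtain $\sum_j(x_j-t)^+\le\sum_j(\xi_j-t)^+$ for all $t$. Let $K\subseteq\A$ have $k\ge1$ elements, and take $t=\xi_k$. Then
\[
\sum_{j\in K}x_j\le kt+\sum_{j=1}^d(x_j-t)^+\le kt+\sum_{j=1}^d(\xi_j-t)^+=\xi_1+\dots+\xi_k .\qedhere
\]
\end{proof}

\section{Sharpness}\label{s:low}

Call a state $x$ \emph{free} if $|x_j-s(x)|\le2$ for at least two indices $j$. At a free state, the null move $m=0$ is available with two different labels. Consider two admissible sequences, the first ending and the second starting at the same free state. If the two labels at the junction are equal, we insert a null move with a different label. The combined sequence is then admissible. Consequently:
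\begin{quote}
\emph{an admissible sequence starting at a free reachable state ends at a reachable state.}
\end{quote}
We use this repeatedly. We write states as $(z;t)$, with $z\in\Z^{d-1}$ and last coordinate $t$. Put $\mathbf w=(w_1,\dots,w_{d-1})$.

\begin{proposition}\label{p:reach}
The state $(\mathbf w;t)$ is reachable for $|t|\le W$. The states
\[
(\mathbf w+e_k;\,w_k-\rho-1)\qquad\text{and}\qquad(\mathbf w-e_k;\,w_k+\rho+1)
\]
are reachable for $1\le k\le d-1$ and $0\le\rho\le h+1$.
\end{proposition}

\begin{proof}
The \emph{gaps} of $z\in\Z^{d-1}$ are the differences between consecutive entries after sorting. Call $z$ \emph{good} if its sum is $0$, its gaps are at most $h+5$, and $(z;z_k)$ is reachable for some $k$. The zero vector is good, and there are finitely many good vectors. In Steps 1--3, $z$ is any good vector.

\smallskip\noindent
\emph{Step 1: $(z;t)$ is reachable whenever $\min z\le t\le\max z$.}
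The state $(z;t)$ has sum $t$, so a move labelled $d$ has $a=0$. Thus $h$ such moves can change $t$ by any integer of absolute value at most $2h$. The state is free when $t$ is within distance $2$ of an entry of $z$. Consecutive values of $t$ with this property differ by at most $h+1\le2h$. So, starting from $t=z_k$, we can pass from each such value to the next one in either direction, and to every value in between.

\smallskip\noindent
\emph{Step 2: $(z+e_k;z_k-\rho-1)$ and $(z-e_k;z_k+\rho+1)$ are reachable for all $k$ and $0\le\rho\le h+1$.}
For $\rho\ge-1$ put $X_\rho=(z+e_k;z_k-\rho-1)$. Its sum is $z_k-\rho$. From the free reachable state $(z;z_k)$, a move labelled $k$ with $a=0$, $m=1$ leads to $X_{-1}$. A move labelled $d$ with $a=1$, $m=-1$ leads from $X_\rho$ to $X_{\rho+1}$.

The coordinates $d$ and $k$ of $X_\rho$ are at distances $1$ and $\rho+1$ from its sum. So $X_{-1},X_0,X_1$ are free and reachable, and at most $h$ further moves reach $X_2,\dots,X_{h+1}$. The second family is obtained in the same way, with the signs of $a$ and $m$ reversed.

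\smallskip\noindent
\emph{Step 3: if $k\ne l$ and $0\le z_k-z_l\le h+3$, then $z'=z+e_k-e_l$ is good.}
Put $g=z_k-z_l$. The state $X_\rho$ is also free when $|\rho-g|\le2$, because of its coordinates $d$ and $l$. If $g\le h+1$, then $X_g$ is reachable by Step 2. Otherwise $X_{h+1},\dots,X_g$ are all free, so $X_g$ is again reachable.

The free state $X_g=(z+e_k;z_l-1)$ has sum $z_l$. A move labelled $l$ with $a=0$, $m=-1$ takes it to $(z';z'_l)$, which is thus reachable. Each interval between consecutive entries of $z'$ lies either in $[z_l-1,z_k+1]$ or between two consecutive entries of $z$. So the gaps of $z'$ are at most $h+5$.

\smallskip\noindent
\emph{Step 4: $\mathbf w$ is good.}
Choose a good $z$ maximizing $\sum z_k^2$. After renaming the letters $1,\dots,d-1$, we may assume $z_1\ge\dots\ge z_{d-1}$. The operation of Step 3 increases $\sum z_k^2$, so all gaps of $z$ are at least $h+4$. Hence the numbers
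\[
\theta_k=z_k-(d-2k)(h+4)/2
\]
are nonincreasing, and their sum is $0$.

The reachable states $\pm(z;z_1)$ have a coordinate equal to their sum. By Lemma~\ref{l:plateau}(a) they have no plateau, so $F\le0$ for both of them by Proposition~\ref{p:inv}. Evaluating at $W$ gives $\sum_k(\pm z_k-W)^+\le0$. That is, $|z_k|\le W$ for all $k$.

If $dh$ is even, this gives $\theta_1\le0$, so all $\theta_k$ vanish. If $dh$ is odd, then $\theta_k\in\Z+\frac12$, $\theta_1\le\frac12$ and $\theta_{d-1}\ge-\frac12$. So the first half of the $\theta_k$ equal $\frac12$ and the others equal $-\frac12$. In both cases $z=\mathbf w$.

\smallskip
The proposition follows from Steps 1 and 2 applied to $\mathbf w$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{t:M}]
If $w_c\le h+1$, take $k=c$ and $\rho=w_c$ in Proposition~\ref{p:reach}. This shows that $(\mathbf w+e_c;-1)$ is reachable. Otherwise we use the reachable state $(\mathbf w;0)$. After permuting the letters, $\xi$ is reachable in both cases.

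Take the labels of an admissible sequence from $0$ to $\xi$, in reverse order, and extend them to a directive sequence with runs of length at most $h$. By Lemma~\ref{l:game}, $\xi\in D_0$.
\end{proof}

\section{Arbitrary factors}\label{s:fac}

Let $\pi_n=\sigma_{i_0}\cdots\sigma_{i_{n-1}}$, so that $\omega=\pi_n(\omega^{(n)})$. Let
\[
P_n=P_n(\omega)=\{|\pi_n(p)| : p\text{ is a prefix of }\omega^{(n)}\}
\]
be the set of cutting points of this decomposition. For a factor $f$, let $E_\omega(f)$ be the set of lengths of the prefixes of $\omega$ that end with $f$. We write $X\approx Y$ if the sets $X$ and $Y$ differ in finitely many elements.

The next lemma is a form of the known description of return words in Arnoux--Rauzy words \cite{JV}. We include a proof. A factor is \emph{left special} (\emph{right special}) if it has at least two one-letter extensions to the left (right), and \emph{bispecial} if it is both.

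\begin{lemma}\label{l:occ}
For every $n\ge1$ there is a nonempty factor $b$ with $E_\omega(b)\approx P_n$. For every factor $f$ there are $n\ge0$ and $t\in\Z$ with $E_\omega(f)\approx P_n+t$.
\end{lemma}

\begin{proof}
We argue for all directive sequences at once. Put $i=i_0$ and $\omega'=\omega^{(1)}$. Each block $\sigma_i(j)$ contains exactly one $i$, at its end. Hence, for a factor $f'$ of $\omega'$, the occurrences of $f=i\sigma_i(f')$ in $\omega$ correspond bijectively to the non-initial occurrences of $f'$ in $\omega'$, and
\begin{equation}\label{e:occ}
E_{\omega'}(f')\approx P_n(\omega')\quad\Longrightarrow\quad E_\omega(f)\approx P_{n+1}(\omega).
\end{equation}
The word $\sigma_i(j)$ begins with $j$, and $i\sigma_i(j)$ ends with $ji$. So, with at most one exception, corresponding occurrences are preceded by the same letter and followed by the same letter. By recurrence, $f$ is bispecial if and only if $f'$ is.

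The empty word $\varepsilon$ is bispecial, and $E_\omega(\varepsilon)=P_0$. Applying \eqref{e:occ} $n$ times gives a bispecial factor $b$ of length at least $n$ with $E_\omega(b)\approx P_n$. This proves the first assertion.

In $\omega$, a letter other than $i$ can only be adjacent to $i$. So a nonempty bispecial factor begins and ends with $i$. It therefore has the form $i\sigma_i(f')$, with $f'$ shorter and bispecial. Induction on the length, using \eqref{e:occ}, proves the second assertion for bispecial factors.

Now let $f$ be any factor. If $f$ is not right special, or not left special, extend it by the unique possible letter on that side. Up to $\approx$, this changes $E_\omega(f)$ by a translation. Repeat as long as possible. By uniform recurrence, $f$ occurs in one of the long bispecial factors $b$ found above. The extensions never leave $b$, because the prefixes of $b$ are left special and its suffixes are right special. So the process stops at a bispecial factor, and the second assertion follows.
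\end{proof}

\begin{lemma}\label{l:U}
Let $r\ge0$ be an integer. Then $U(\omega)\ge r+2$ if and only if there are $n\ge0$ and $x\in D_n$ with
\[
s(x)\ge r\qquad\text{and}\qquad s(M_{i_0}\cdots M_{i_{n-1}}x)\le-2 .
\]
\end{lemma}

\begin{proof}
For $x=\ell(u')-\ell(v')$, the two sums are $|u'|-|v'|$ and $|\pi_n(u')|-|\pi_n(v')|$.

Suppose that $|u|=|v|$ and $|u|_f-|v|_f\ge r+2$. Choose occurrences of $u$ and $v$ far to the right. By Lemma~\ref{l:occ}, there are $n$ and intervals $I,J$ of positive integers, both of cardinality $L=|u|-|f|+1$, such that $|u|_f=\#(P_n\cap I)$ and $|v|_f=\#(P_n\cap J)$.

Let $\pi_n(u')$ be the part of $\omega$ between the first and last cutting points in $I$. Let $\pi_n(v')$ be the part between the last cutting point before $J$ and the first one after $J$. Here $u',v'$ are factors of $\omega^{(n)}$, and
\[
|u'|=|u|_f-1,\qquad |v'|=|v|_f+1,\qquad|\pi_n(u')|\le L-1,\qquad|\pi_n(v')|\ge L+1 .
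\]
So $x=\ell(u')-\ell(v')$ has the required properties.

Conversely, let $x=\ell(u')-\ell(v')\in D_n$ have these properties. Then $n\ge1$, since $r\ge0$. Choose occurrences of $u'$ and $v'$ in $\omega^{(n)}$ far to the right. The closed interval $I$ between the two ends of $\pi_n(u')$ has $|\pi_n(u')|+1$ elements and contains $|u'|+1$ cutting points. The open interval between the two ends of $\pi_n(v')$ has $|\pi_n(v')|-1\ge\#I$ elements and contains $|v'|-1$ cutting points. Let $J$ be a subinterval of it with $\#J=\#I$. Then
\[
\#(P_n\cap I)-\#(P_n\cap J)\ge r+2 .
\]
With $b$ as in Lemma~\ref{l:occ}, the two terms on the left count the occurrences of $b$ in two factors of $\omega$ of length $\#I+|b|-1$.
\end{proof}

An exact move labelled $i$ replaces $x_i$ by $s=s(x)$, and replaces the sum by $2s-x_i$. This gives the following observation.
\begin{itemize}
\item[(E)] If $s(x)\ge\max_jx_j$, then exact moves preserve this inequality and never decrease the sum. If $s(x)\le\min_jx_j$, then exact moves preserve this inequality and never increase the sum.
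\end{itemize}

\begin{proof}[Proof of Theorem~\ref{t:U}]
\emph{Upper bound.} Let $\omega\in\AR(d,h)$, and let $x\in D_n$ satisfy $s(M_{i_0}\cdots M_{i_{n-1}}x)\le-2$. Write $s=s(x)=W+\rho$. By Lemma~\ref{l:U}, it suffices to prove $2\rho\le h$. We may assume $\rho\ge1$.

Take the sequence of moves from $0$ to $x$ given by Lemma~\ref{l:game}, and continue it by exact moves labelled $i_{n-1},\dots,i_0$. The whole sequence is admissible and ends at a state with negative sum. By (E), some coordinate $x_j$ exceeds $s$. Since $s\ge W$, we get
\[
F_x(s)=\sum_{l=1}^d(x_l-s)^+\ge1 .
\]
By Proposition~\ref{p:inv}, $x$ has a plateau. It is $[W,s]$, because all other posts are more than $h+1$ away from $s$. From $F_x(s)=1$ we get $x_j=s+1$ and $x_l\le s$ for $l\neq j$. Lemma~\ref{l:plateau}(a) then gives $x_l<W$ for $l\ne j$. By $(*)$, the last $\rho-1$ moves before $x$ are labelled $j$.

Let $q\ge0$ be the number of consecutive moves labelled $j$ immediately after $x$. Each of them decreases the sum and the $j$th coordinate by $1$. Suppose that $q\le\rho$. After these moves the sum is $s'=s-q\ge W\ge0$, so a further exact move follows, with a label $l\ne j$. After that move, all coordinates are at most $s'+1$, and the sum is $2s'-x_l\ge s'+1$. By (E) the sum stays positive, a contradiction.

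Hence $q\ge\rho+1$, and admissibility gives
\[
h\ge(\rho-1)+q\ge2\rho .
\]

\smallskip\noindent
\emph{Lower bound.} For $r\ge0$ let $Y_r=(\mathbf w-e_1;W+r+1)$. Its sum is $W+r$, and $Y_r\to Y_{r+1}$ is a move labelled $d$. Put $\rho=\lfloor h/2\rfloor$ and $\rho_0=\min(\rho,1)$. The state $Y_{\rho_0}$ is reachable by Proposition~\ref{p:reach}, and it is free because of its coordinates $1$ and $d$.

From $Y_{\rho_0}$, go to $Y_\rho$ by $\rho-\rho_0$ moves labelled $d$, and then make $\rho+1$ exact moves labelled $d$. This run has length $2\rho+1-\rho_0\le h$. It ends at a state $y$ with $y_1=s(y)=W-1$ and $y_d=s(y)+1$.

Continue with exact moves labelled $1,d,1,d,\dots$. An exact move labelled $i$ preserves $y_i-s(y)$ and decreases the sum by this amount. So the inequalities $y_1-s(y)\ge0$ and $y_d-s(y)\ge1$ persist, and the sum tends to $-\infty$. The other coordinates do not change. We stop when the sum is at most $-2$ and at most every coordinate.

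Inserting a null move at $Y_{\rho_0}$ if necessary, we have built an admissible sequence from $0$ through $Y_\rho$ in which all moves after $Y_\rho$ are exact. Let $\Delta$ be its word of labels, in reverse order.

Suppose that the directive sequence of $\omega$ contains $\Delta$. By Lemma~\ref{l:game}, $Y_\rho\in D_n$ for the corresponding index $n$. The exact moves labelled $i_{n-1},\dots,i_0$ begin with the exact moves just described, and by (E) the remaining ones keep the sum at most $-2$. Lemma~\ref{l:U} gives $U(\omega)\ge W+\rho+2$. Since $\Delta$ has runs of length at most $h$, such words $\omega$ exist in $\AR(d,h)$.
\end{proof}

\end{document}
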